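\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\All}{\mathsf{All}}
\newcommand{\Mixed}{\mathsf{Mixed}}
\newcommand{\Both}{\mathsf{Both}}
\newcommand{\Need}{\mathsf{Need}}
\newcommand{\Not}{\mathsf{Not}}

\title{Plane Graphs with Faces of Size at Least $5$\\ Admit Polychromatic $3$-Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if every face of a plane graph has at least five vertices, then the vertices can be coloured with three colours so that each face sees all three. We also construct such a graph for which four colours are impossible. This settles the first open case, $g=5$, of the problem of Alon et al.~\cite{alon} to determine the number $p(g)$ of colours that can be guaranteed when all faces have at least $g$ vertices. Their bounds give $2\le p(5)\le 4$, and we obtain $p(5)=3$.

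The proof is an induction over a wider class of planar constraint systems. Three kinds of small constraints, attached along the outer face, record what a partly coloured face still lacks, and stand in for pieces that have been cut off. The argument is self-contained and yields an algorithm with quadratic running time.
\end{abstract}

\section{Introduction}

A colouring of the vertices of a plane graph with $k$ colours is \emph{polychromatic} if all $k$ colours appear on the boundary of every face. The colouring need not be proper. Each colour class is a set of guards that watches all faces, which connects the notion to art gallery problems. Throughout, plane graphs may be disconnected and may have loops and parallel edges, and the \emph{size} of a face is the number of distinct vertices on its boundary.

Alon, Berke, Buchin, Buchin, Csorba, Shannigrahi, Speckmann and Zumstein~\cite{alon} studied the largest number $p(g)$ such that every plane graph with all faces of size at least $g$ has a polychromatic $p(g)$-colouring. They showed that $p(1)=p(2)=1$, that $p(3)=p(4)=2$, and that
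\[
 \Big\lfloor \frac{3g-5}{4}\Big\rfloor \le p(g)\le \Big\lfloor \frac{3g+1}{4}\Big\rfloor ,
\]
and they asked for the exact value. The smallest undecided case is $g=5$, where these bounds allow the values $2$, $3$ and $4$. In particular, faces of size six guarantee three colours, faces of size four do not, and size five was left open. We know of no later improvement of either bound on $p(5)$.

Earlier results that produce three colours use one of two methods. The first is to find a proper $3$-colouring of a suitable supergraph. Hoffmann and Kriegel~\cite{hk} did this for $2$-connected bipartite plane graphs. Likewise, a properly coloured odd cycle uses three colours, so Gr\"otzsch's theorem~\cite{grotzsch} handles triangle-free graphs whose faces are pentagons. This breaks down when the graph contains triangles, which it may do even if every face is a pentagon. The second method, from~\cite{alon}, assigns $g-2$ vertices to each face, uses each vertex at most twice, and colours the edges of the resulting multigraph on the faces. For $g=5$ that multigraph can be cubic with bridges, and then it has no $3$-edge-colouring. Table~\ref{tab:known} summarises the results.

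\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Reference & Plane graphs & Colours\\
\midrule
Mohar \& \v{S}krekovski~\cite{ms}, Bose et al.~\cite{bkl} & Faces of size $\ge3$ & $2$\\
Hoffmann \& Kriegel~\cite{hk} & Simple, $2$-connected, bipartite & $3$\\
Gr\"otzsch~\cite{grotzsch} & Triangle-free, faces are $5$-cycles & $3$\\
Alon et al.~\cite{alon} & Faces of size $\ge6$ & $3$\\
\midrule
New & Faces of size $\ge5$ & $3$ (best possible)\\
\bottomrule
\end{tabular}
\caption{Conditions that guarantee a polychromatic colouring.}\label{tab:known}
\end{table}

Our approach resembles, and borrows the term \emph{attachment} from, the work of Christiansen, Rotenberg and Rutschmann~\cite{crr} on dominating sets in triangulations. They enlarge the class of instances so that vertices can be deleted freely. Small attachments on the boundary remember the effect of earlier choices, and one side of a small cut is exchanged for an attachment that acts in the same way. We do something similar for colourings. Our attachments are constraints on two, three or four vertices. As in Thomassen's proof that planar graphs are $5$-choosable~\cite{thomassen}, these more demanding conditions are allowed only along the outer face.

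\subsection{Our contributions}

The \emph{incidence graph} of a family $\mathcal F$ of subsets of a finite set $V$ is the bipartite graph that joins each $f\in\mathcal F$ to its elements.

\paragraph{Lower bound.} We prove the following theorem, which also says something about the smaller faces.

\begin{theorem}\label{thm:main}
Let $\mathcal F$ be a family of subsets of $V$ with a planar incidence graph. Then $V$ has a colouring with three colours in which every member of $\mathcal F$ of size at least $5$ contains all three colours, and every member of size at least $3$ contains at least two.
\end{theorem}

\begin{corollary}\label{cor:main}
Every plane graph with all faces of size at least $5$ has a polychromatic $3$-colouring.
\end{corollary}
\begin{proof}
Put a node inside each face and join it to the vertices on the boundary of that face. This is a plane drawing of the incidence graph of the faces, so Theorem~\ref{thm:main} applies.
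\end{proof}

Deciding whether a plane graph has a polychromatic $3$-colouring is NP-complete, and~\cite{alon} gives an almost complete classification of this problem according to the permitted face sizes. By Corollary~\ref{cor:main}, the problem is trivial whenever the smallest permitted size is $5$.

\paragraph{Upper bound.} The upper bound in~\cite{alon} comes from three faces without a common vertex, on which every colour must be used twice. We turn that count into an attachment that forces two adjacent vertices to receive different colours.

\begin{proposition}\label{prop:upper}
There is a simple connected plane graph with all faces of size at least $5$ that has no polychromatic $4$-colouring.
\end{proposition}
\begin{proof}
Join two triangles $xac$ and $ybe$ by the paths $xy$, $ab$ and $cde$, so that they form a subdivided prism. Inside the face $xyba$, add a vertex $q$ adjacent to $x$ and $y$. The resulting graph $H$ has eight vertices and three pentagonal faces
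\[
 xqyba,\qquad xyedc,\qquad abedc .
\]
Suppose that each of these faces sees four colours. No vertex lies on all three, so every colour is used at least twice, and hence exactly twice. The set $\{x,y\}$ misses the third face, so it is not a colour class. Thus $x$ and $y$ have different colours.

Draw $H$ with $xqy$ as its outer face. Take a wheel with centre $w$ whose rim is a $5$-cycle bounding the outer face. Attach a copy of $H$ to each spoke, by drawing it in a triangle next to the spoke and identifying $xy$ with the spoke. Finally, add pendant vertices inside each face of size less than $5$ until it has size $5$. In a polychromatic $4$-colouring, all five rim vertices would differ in colour from $w$. The outer face would then miss a colour.
\end{proof}

A polychromatic colouring with more than four colours gives one with four by merging colours. We therefore have the following, and it remains true if only simple graphs are allowed.

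\begin{corollary}
$p(5)=3$.
\end{corollary}

We do not determine $p(g)$ for $g\ge6$. Remark~\ref{rem:four} shows why the induction does not carry over directly to four colours.

\paragraph{Algorithm.} The proof is constructive. In Section~\ref{sec:algo} we show that the colouring in Theorem~\ref{thm:main} can be found in $O(|V|^2)$ time.

\subsection{Further related work}

Horev and Krakovski~\cite{horev} studied polychromatic $3$-colourings of plane graphs of maximum degree three. With two colours one can ask for more. Francis, Illickan, Jose and Rajendraprasad~\cite{francis} obtained polychromatic $2$-colourings in which both classes are dominating sets, and Arevalo Loyola, Biniaz, Bose and Shermer~\cite{discrepancy} studied how balanced the two classes can be made in a triangulation. The survey of Czap and Jendrol'~\cite{survey} covers many other colouring problems with conditions on faces.

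\section{Main Techniques}\label{sec:tech}

This section introduces the class of instances used in the induction, the operation of fixing colours, and the cuts along which we split an instance. From now on the colours are $1$, $2$ and $3$.

\subsection{Constraints and systems}

\begin{definition}[Constraint]
A \emph{constraint} is a set of vertices together with one of the types in Table~\ref{tab:types}, where $c$ is a colour. The type prescribes the number of vertices and a condition on their colours. Constraints of type $\All$ and $\Mixed$ are \emph{inner constraints}. The others are \emph{attachments}.
\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lclll@{}}
\toprule
Type & Vertices & Condition & Useful colours $\gamma$ & Residual\\
\midrule
$\All$ & $5$ & all three colours appear & all & $\Both_\gamma$\\
$\Mixed$ & $3$ & at least two colours appear & all & $\Not_\gamma$\\
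\midrule
$\Both_c$ & $4$ & both colours other than $c$ appear & $\gamma\ne c$ & $\Need_d$, $d\notin\{c,\gamma\}$\\
$\Need_c$ & $3$ & the colour $c$ appears & $\gamma=c$ & satisfied\\
$\Not_c$ & $2$ & some colour other than $c$ appears & $\gamma\ne c$ & satisfied\\
\bottomrule
\end{tabular}
\caption{The five types. The last column shows what is required of the other vertices once one vertex has received a useful colour $\gamma$.}\label{tab:types}
\end{table}

\begin{definition}[System]
Consider a finite vertex set with a finite family of constraints on it. Let $\Gamma$ be the incidence graph together with one more node $z$, the \emph{apex}, which is joined to every attachment. We have a \emph{system} if $\Gamma$ is planar. A \emph{solution} is a colouring of the vertices that satisfies all constraints.
\end{definition}

We reserve the word \emph{vertex} for the objects being coloured, so neither the apex nor a constraint is a vertex. A system remains a system if we delete constraints, or delete vertices that lie in no constraint.

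\subsection{Fixing colours}

Table~\ref{tab:types} lists the colours that are \emph{useful} to each constraint. If one vertex of a constraint receives a useful colour, then the constraint is either satisfied or equivalent to an attachment on its remaining vertices. We call this attachment its \emph{residual}.

The same holds if several vertices of an inner constraint receive pairwise distinct colours. Indeed, distinct colours $\alpha,\beta,\gamma$ applied in turn give
\[
 \All\to\Both_\alpha\to\Need_\gamma\to\text{satisfied},
 \qquad
 \Mixed\to\Not_\alpha\to\text{satisfied}.
\]
To \emph{fix} a coloured set $X$ means to delete $X$, discard the constraints that it satisfies, and replace the other constraints that meet $X$ by their residuals.

\begin{lemma}[Fixing]\label{lem:fix}
Each of the following operations turns a system into a system.
\begin{enumerate}
\item[(a)] Take a vertex $v$ that shares a face with $z$ in some plane drawing of $\Gamma$. Give it a colour that is useful to every constraint containing it, and fix it.
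\item[(b)] Take a set $X$ of vertices, each of which lies in an attachment, and give them pairwise distinct colours. Delete all attachments that meet $X$, and then fix $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases all the required residuals are defined, so only planarity is in question. In (a), identify $v$ with $z$ through their common face. In (b), the apex, the attachments that meet $X$, and $X$ itself induce a connected subgraph of $\Gamma$, which we contract into $z$. In either case the result is planar, and every surviving constraint that contained a fixed vertex is now adjacent to $z$. The graph of the new system is a subgraph of this planar graph.
\end{proof}

Operation (b) does not take care of the deleted attachments. Whenever we use it, we satisfy them separately.

\subsection{Slots, gaps and pockets}

Choose a plane drawing of $\Gamma$. A \emph{slot} is an edge between an attachment and one of its vertices, and we say that the slot \emph{holds} that vertex. The apex and the attachments form a star. Walking once around this star, starting at $z$, lists the slots in a linear order, which we read from left to right. The slots of each attachment are consecutive. The first and last of them are its \emph{end slots}, and the others are its \emph{middle slots}. So $\Not$, $\Need$ and $\Both$ have zero, one and two middle slots, respectively.

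An end slot of an attachment $f$ is next to the edge $fz$ in the rotation at $f$. Hence \emph{a vertex held by an end slot shares a face with $z$}.

\begin{definition}[Private vertices, links and hubs]
A vertex is \emph{private} if it has exactly one slot. It is a \emph{link} if it has exactly two slots and they are consecutive. Any other vertex with at least two slots is a \emph{hub}.
\end{definition}

A vertex has at most one slot in each attachment. Thus a link occupies the right end of one attachment and the left end of the next, and we say that it \emph{joins} them. The definition ignores inner constraints: private vertices and links may lie in any number of those.

\begin{definition}[Gaps and pockets]
Consider two successive slots of a vertex $h$, belonging to attachments $f$ and $f'$. The slots strictly between them form a \emph{gap} of $h$. The cycle $z\,f\,h\,f'$ separates the slots of the gap from all other slots not on the cycle. If the gap is nonempty, its \emph{pocket} is the open side of this cycle that contains it.
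\end{definition}

The following facts are immediate from the drawing.
\begin{itemize}
\item A vertex held by a slot of the gap lies in the pocket, so all its slots belong to the gap.
\item Apart from $f$ and $f'$, every constraint that contains a vertex of the pocket lies in the pocket.
\item Apart from $h$, every vertex of a constraint in the pocket lies in the pocket.
\item The attachments in the pocket are those whose slots all belong to the gap.
\item The pockets of different gaps of $h$ are disjoint. They are different faces of the subgraph formed by the paths of length two from $z$ to $h$.
\end{itemize}

The next lemma describes how a pocket acts on the rest of the system.

\begin{lemma}[Filling a pocket]\label{lem:pocket}
Let $S$ be a system, and suppose that every system with fewer vertices has a solution. Consider a nonempty gap of a vertex $h$, and let $X$ consist of $h$ and the vertices held by the gap. Every colouring of $X$ with pairwise distinct colours extends to the vertices of the pocket so that all inner constraints in the pocket are satisfied.
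\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:fix}(b) to $X$. Keep only the constraints that arise from inner constraints in the pocket, and only the vertices of the pocket that are not in $X$. This is a system with fewer vertices than $S$, and any solution of it gives the extension.
\end{proof}

\section{A sketch of the full proof}

The statement that we prove by induction is the following.

\begin{theorem}\label{thm:system}
Every system has a solution.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:system}]
In each member of $\mathcal F$ of size at least $5$, choose five elements and make them a constraint $\All$. In each member of size $3$ or $4$, choose three elements and make them a constraint $\Mixed$. There are no attachments, so the apex is isolated and $\Gamma$ is planar. A solution of this system is the required colouring.
\end{proof}

The proof of Theorem~\ref{thm:system} has three steps.
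\begin{enumerate}
\item If an attachment can be satisfied by its private vertices, or if the vertex in an end slot has a colour that suits all its attachments, we fix these vertices.
\item Otherwise there is a hub. We choose an innermost hub $h$ and show that, after one more reduction, the attachments around $h$ form a chain joined by links.
\item We colour $h$ so as to satisfy one attachment of the chain. This leaves one link for each of the others. We can then remove the chain and its pockets, leaving behind at most two attachments $\Not$.
\end{enumerate}

\section{The Proof}\label{sec:proof}

We prove Theorem~\ref{thm:system} by induction on the number of vertices. A system without vertices has no constraints. So let $S$ be a system with at least one vertex, and assume that all systems with fewer vertices have solutions. In each case below we assume that no earlier case applies. Every construction removes at least one vertex, so the system $S'$ that it produces has a solution.

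\subsection{No attachments}\label{sec:none}

Suppose that $S$ has no attachments, and let $v$ be any vertex. The apex is isolated, so we may draw it in a face incident with $v$.
\begin{description}
\item[Construction] Give $v$ any colour and apply Lemma~\ref{lem:fix}(a).
\item[Colouring] A solution of $S'$, together with the colour of $v$, solves $S$.
\end{description}

\paragraph{Conclusion} There is at least one attachment. We choose a plane drawing of $\Gamma$ and order the slots as in Section~\ref{sec:tech}.

\subsection{Private vertices}\label{sec:private}

Suppose that an attachment $f$ is a $\Need$ or a $\Not$ with a private vertex, or a $\Both$ with two private vertices.
\begin{description}
\item[Construction] In the first case, give the private vertex a colour useful to $f$. In the second, give the two private vertices the two colours useful to $f$. Apply Lemma~\ref{lem:fix}(b) to the coloured vertices.
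\item[Colouring] The only attachment deleted is $f$, and the chosen colours satisfy it. So they extend a solution of $S'$ to a solution of $S$.
\end{description}

\paragraph{Conclusion} We may assume the following.
\begin{itemize}
\item[(P)] No $\Need$ or $\Not$ has a private vertex, and every $\Both$ has at most one.
\end{itemize}

\subsection{End slots}\label{sec:ends}

Suppose that an end slot holds a vertex $v$, and that some colour is useful to all attachments containing $v$.
\begin{description}
\item[Construction] Give $v$ that colour. Every colour is useful to an inner constraint, and $v$ shares a face with $z$, so we may apply Lemma~\ref{lem:fix}(a).
\item[Colouring] A solution of $S'$, together with the colour of $v$, solves $S$.
\end{description}

\paragraph{Conclusion} Two attachments joined by a link now have no useful colour in common. Since $\Both$ and $\Not$ each have two useful colours out of three, one of the two attachments must be a $\Need$. Thus we may assume the following.
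\begin{itemize}
\item[(E)] No end slot holds a private vertex.
\item[(L)] Every link joins some $\Need_c$ to a $\Both_c$, a $\Not_c$, or a $\Need_d$ with $d\ne c$.
\end{itemize}

\subsection{An innermost hub}\label{sec:hub}

The vertex held by the very first slot is not private, by (E). It is not a link either, because the second slot belongs to the same attachment. So a hub exists. Choose a hub $h$ for which the distance between its first and last slots is as small as possible. From here on, all gaps are gaps of $h$.

\begin{claim}\label{cl:slots}
Inside a gap, every end slot holds a link and every middle slot holds a private vertex. Consequently, every $\Need$ and every $\Both$ has a middle slot that lies in no gap.
\end{claim}
\begin{proof}
A vertex held by a gap has all its slots in that gap. By the choice of $h$, it is private or a link. Links occupy only end slots, and by (E) private vertices occupy only middle slots. The last statement now follows from (P).
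\end{proof}

\begin{claim}\label{cl:nonempty}
Some gap is nonempty. If a nonempty gap lies between the slots of $h$ in $f$ and $f'$, with $f$ to the left of $f'$, then $h$ is neither the right end of $f$ nor the left end of $f'$.
\end{claim}
\begin{proof}
Suppose that all gaps are empty. Then the slots of $h$ are consecutive. They lie in different attachments, and every attachment has at least two slots, so there are only two of them. This makes $h$ a link, a contradiction.

If $h$ were the right end of $f$, then the first slot of the gap would be the left end of the next attachment. By Claim~\ref{cl:slots} it would hold a link. The other slot of this link would be the right end of $f$, which holds $h$, a contradiction. The argument for $f'$ is symmetric.
\end{proof}

\subsection{The hub occupies an end slot}\label{sec:hubend}

Let $f$ and $f'$ bound a nonempty gap as in Claim~\ref{cl:nonempty}. Suppose that $h$ is the left end of $f$. The case where $h$ is the right end of $f'$ is symmetric.

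All other slots of $f$ lie in the gap. By Claim~\ref{cl:slots}, $f$ is a $\Not_c$ on two vertices $h,u$, where $u$ is a link. By (L), the next attachment is a $\Need_c$ with left end $u$. Its middle slot does not lie in the gap, again by Claim~\ref{cl:slots}, so this slot holds $h$. Hence that attachment is $f'$, and $u$ is the only vertex held by the gap.
\begin{description}
\item[Construction] Delete $f$, $f'$, and all constraints and vertices in the pocket, including $u$.
\item[Colouring] Take a solution of $S'$. If $h$ has colour $c$, give $u$ another colour. Otherwise give $u$ the colour $c$. Exactly one of $h$ and $u$ now has colour $c$, so $f$ and $f'$ are satisfied. The colours of $h$ and $u$ differ, so Lemma~\ref{lem:pocket} colours the rest of the pocket.
\end{description}

\paragraph{Conclusion} Both slots of $h$ that bound a nonempty gap are now middle slots. Conversely, a gap next to a middle slot of $h$ is nonempty. As some gap is nonempty, it follows that all gaps are nonempty and all slots of $h$ are middle slots.

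\subsection{The hub occupies only middle slots}\label{sec:fan}

Let $f_1,\dots,f_m$ be the attachments containing $h$, from left to right. We have $m\ge2$, and each $f_i$ is a $\Need$ or a $\Both$.

\begin{claim}\label{cl:gaps}
For $1\le i<m$, at least one of $f_i,f_{i+1}$ is a $\Need$, and the vertices held by the gap between them are one of the following:
\begin{enumerate}
\item[(i)] a link joining $f_i$ to $f_{i+1}$;
\item[(ii)] such a link, and one private vertex of $f_i$ or $f_{i+1}$;
\item[(iii)] the two vertices of a $\Not$, which are links joining it to $f_i$ and to $f_{i+1}$.
\end{enumerate}
\end{claim}
\begin{proof}
The right end of $f_i$ and the left end of $f_{i+1}$ lie in the gap. By Claim~\ref{cl:slots}, successive attachments from $f_i$ to $f_{i+1}$ are joined by links, and each attachment strictly between them is a $\Not$. By (L), a $\Not$ can only be joined to a $\Need$. So if there is an attachment strictly between, then there is just one, and $f_i$ and $f_{i+1}$ are both of type $\Need$. They have no private vertices by (P), which gives (iii).

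Otherwise a link joins $f_i$ to $f_{i+1}$, and one of them is a $\Need$ by (L). By (P), the two have at most one private vertex in total. This gives (i) or (ii).
\end{proof}

For example, the slots might read
\[
 \underbrace{y\;\;y'\;\;h\;\;u_1}_{\Both_1}\quad
 \underbrace{u_1\;\;h\;\;u_2}_{\Need_1}\quad
 \underbrace{u_2\;\;h\;\;u_3}_{\Need_2}\quad
 \underbrace{u_3\;\;u_4}_{\Not_2}\quad
 \underbrace{u_4\;\;h\;\;u_5}_{\Need_2}\quad
 \underbrace{u_5\;\;q\;\;h\;\;x}_{\Both_2}.
\]

By Claim~\ref{cl:gaps}, we can choose an index $j$ and a colour $\gamma$ such that $f_j$ is a $\Need_\gamma$. If $f_i$ is a $\Both$, then two of its slots lie on one side of $h$ and one lies on the other. Call the vertices in those two slots the \emph{pair} of $f_i$. Either the pair is held by a single gap, or it lies before the first or after the last slot of $h$. In the second case, which requires $i\in\{1,m\}$, we call $f_i$ \emph{exposed}. The pair of an exposed attachment lies in no pocket.

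\begin{description}
\item[Construction] Perform the following steps.
\begin{enumerate}
\item Delete all constraints that lie in the pockets.
\item Replace each exposed $f_i$ of type $\Both_\gamma$ by a $\Not_\gamma$ on its pair. This only removes two edges from $\Gamma$.
\item Give $h$ the colour $\gamma$ and apply Lemma~\ref{lem:fix}(b) to $\{h\}$. This is allowed because $h$ still lies in $f_j$. It deletes every $f_i$ that was not replaced in step 2.
\item Delete the vertices in the pockets, which no longer lie in any constraint.
\end{enumerate}

\item[Colouring] Take a solution of $S'$ and give $h$ the colour $\gamma$. This satisfies $f_j$, as well as every constraint of $S$ that is not one of the $f_i$ and lies in no pocket. The vertices in the pockets are still uncoloured.

For $i<j$, let $v_i$ be the right end of $f_i$. For $i>j$, let $v_i$ be the left end of $f_i$. Each of the $m-1$ gaps holds exactly one of the vertices $v_i$. We give $v_i$ a colour different from $\gamma$, as follows.
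\begin{enumerate}
\item[(a)] If $f_i$ is a $\Need_c$ with $c\neq\gamma$, use $c$.
\item[(b)] If $f_i$ is a $\Both_c$ with $c\ne\gamma$, use the colour outside $\{c,\gamma\}$.
\item[(c)] If $f_i$ is an exposed $\Both_\gamma$, then by step 2 some vertex of its pair has a colour $\delta\ne\gamma$. Use the colour outside $\{\gamma,\delta\}$.
\item[(d)] Otherwise, use either colour different from $\gamma$.
\end{enumerate}
By Claim~\ref{cl:gaps}, the gap holding $v_i$ holds at most one further vertex. If there is one, give it the colour that is used on neither $h$ nor $v_i$. For each gap, the vertex $h$ and the vertices held by the gap now have pairwise distinct colours.

In case (a), $f_i$ is satisfied by $v_i$. In case (b), it is satisfied by $h$ and $v_i$. In case (c), it is satisfied by its pair and $v_i$. In case (d), there are two possibilities. Either $f_i$ is a $\Need_\gamma$, which is satisfied by $h$. Or $f_i$ is a $\Both_\gamma$ whose pair is held by a single gap, and then the pair carries both colours other than $\gamma$.

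An attachment in a pocket is a $\Not$ as in Claim~\ref{cl:gaps}(iii). Its two vertices have different colours, so it is satisfied. Finally, Lemma~\ref{lem:pocket} extends the colouring to each pocket so that the inner constraints there are satisfied. The pockets are disjoint, so these extensions do not interfere with each other. We have found a solution of $S$.
\end{description}

\paragraph{Conclusion} The system $S$ has a solution in every case. This proves Theorem~\ref{thm:system}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:four}
The types $\All$, $\Both$ and $\Need$ each ask for $r$ prescribed colours on $r+2$ vertices. With four colours, a planar system of such attachments can be unsolvable. Consider five attachments with slots
\[
 h\;v\;v' \;\mid\; v'\;v\;h\;u \;\mid\; u\;h\;u' \;\mid\; u'\;h\;w\;w' \;\mid\; w'\;w\;h ,
\]
which ask for the colours $\{3\}$, $\{1,2\}$, $\{3\}$, $\{1,2\}$ and $\{3\}$, in that order. If $h$ has colour $4$, then the outer four attachments force the colours of $u$ and $u'$ into $\{1,2\}$, and the middle one fails. Four copies that share $h$, with the colours permuted, leave no colour for $h$. So deciding whether $p(6)=4$ by this method would require a different class of systems.
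\end{remark}

\section{A quadratic time algorithm}\label{sec:algo}

\begin{theorem}
Let $\mathcal F$ be a family of sets of size at least $3$ on $n$ elements, with a planar incidence graph. A colouring as in Theorem~\ref{thm:main} can be computed in $O(n^2)$ time.
\end{theorem}
\begin{proof}
A planar bipartite graph has at most twice as many edges as nodes. Hence $3|\mathcal F|\le2(n+|\mathcal F|)$, so the initial system has at most $2n$ constraints. No construction increases the number of vertices or constraints, so every system that occurs has size $O(n)$.

Given such a system, we compute a plane drawing of $\Gamma$ in linear time~\cite{ht} and list the slots. A linear scan finds the private vertices, the links, an innermost hub if there is one, and the first case of Section~\ref{sec:proof} that applies. The pockets and the smaller systems can also be built in linear total time. We solve $S'$ recursively. In the cases of Sections~\ref{sec:hubend} and~\ref{sec:fan}, we then colour the vertices held by the relevant gaps and make one recursive call for each of their pockets that still contains an uncoloured vertex.

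The systems passed to these calls have disjoint vertex sets, and every call on a nonempty system colours at least one vertex that it does not pass on. So there are at most $n$ calls on nonempty systems, and each spends $O(n)$ time outside its recursive calls.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon, R.~Berke, K.~Buchin, M.~Buchin, P.~Csorba, S.~Shannigrahi, B.~Speckmann, and P.~Zumstein.
Polychromatic colorings of plane graphs.
\emph{Discrete Comput. Geom.}, 42(3):421--442, 2009. Preliminary version in \emph{Proc. SoCG 2008}, pages 338--345.

\bibitem{discrepancy}
A.~Arevalo Loyola, A.~Biniaz, P.~Bose, and T.~Shermer.
Polychromatic 2-colorings with bounded discrepancy for triangulations.
arXiv:2609.31574, 2026.

\bibitem{bkl}
P.~Bose, D.~Kirkpatrick, and Z.~Li.
Worst-case-optimal algorithms for guarding planar graphs and polyhedral surfaces.
\emph{Comput. Geom.}, 26(3):209--219, 2003.

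\bibitem{crr}
A.~B.~G. Christiansen, E.~Rotenberg, and D.~Rutschmann.
Triangulations admit dominating sets of size $2n/7$.
In \emph{Proc. SODA 2024}, pages 1194--1240.

\bibitem{survey}
J.~Czap and S.~Jendrol'.
Facially-constrained colorings of plane graphs: A survey.
\emph{Discrete Math.}, 340(11):2691--2703, 2017.

\bibitem{francis}
P.~Francis, A.~M. Illickan, L.~M. Jose, and D.~Rajendraprasad.
Face-hitting dominating sets in planar graphs.
arXiv:2403.02808, 2024.

\bibitem{grotzsch}
H.~Gr\"otzsch.
Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 8:109--120, 1959.

\bibitem{hk}
F.~Hoffmann and K.~Kriegel.
A graph-coloring result and its consequences for polygon-guarding problems.
\emph{SIAM J. Discrete Math.}, 9(2):210--224, 1996.

\bibitem{ht}
J.~Hopcroft and R.~Tarjan.
Efficient planarity testing.
\emph{J. ACM}, 21(4):549--568, 1974.

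\bibitem{horev}
E.~Horev and R.~Krakovski.
Polychromatic colorings of bounded degree plane graphs.
\emph{J. Graph Theory}, 60(4):269--283, 2009.

\bibitem{ms}
B.~Mohar and R.~\v{S}krekovski.
The Gr\"otzsch theorem for the hypergraph of maximal cliques.
\emph{Electron. J. Combin.}, 6:R26, 1999.

\bibitem{thomassen}
C.~Thomassen.
Every planar graph is 5-choosable.
\emph{J. Combin. Theory Ser. B}, 62(1):180--181, 1994.

\end{thebibliography}

\end{document}
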